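# Sign of the canonical critical Casimir force in Ising films with Dirichlet boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory and simulations [Phys. Rev. E **99**, 062103 (2019)] indicate that the critical Casimir force (CCF) between Dirichlet walls, which is attractive in the grand canonical ensemble, becomes repulsive if the total order parameter is fixed at a large value. Here we prove this for the Ising model, with all fluctuations included. In every dimension $d\ge2$ and at every temperature, we bound the canonical CCF from below by a bulk quantity minus a zero-field interaction of the walls. At criticality in $d=2$ and $d=3$, the force in a film of thickness $L$ is repulsive once the mean magnetization exceeds a constant times $\sqrt{g(L)}$, where $g$ is the bulk two-point function. The repulsion then grows at least as a power of the scaled mass. In $d=3$ the proof uses recent estimates for the bulk critical model. In $d=2$ it locates the change of sign at magnetizations of order $L^{-1/8}$.

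## I. INTRODUCTION

Parallel walls enclosing a nearly critical fluid experience a critical Casimir force (CCF) [1,2]. The force depends on the boundary conditions for the order parameter (OP) and also on the ensemble [3,4]. In the grand canonical ensemble, the film and its surroundings share the same bulk field. In the canonical ensemble, the total OP per area $\Phi$, called the mass, is fixed. The film is then compared with a bulk system of the same density $\varphi=\Phi/L$.

For Dirichlet boundary conditions, Rohwer *et al.* [5] found that the grand canonical CCF is attractive, whereas the canonical one is repulsive at large mass. They obtained this analytically within linearized mean-field theory (MFT), numerically within nonlinear MFT, and from simulations of an Ising film of ten layers. Later exact results for the canonical, or Helmholtz, force include the Ising chain [6] and the Gaussian model [7]. The grand canonical attraction is explained by reflection positivity [8]. To our knowledge, the canonical repulsion has not been derived for an interacting, fluctuating model in $d\ge2$.

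We derive it here for the Ising model. The main result is that at bulk criticality, for all large $L$ and all $|\varphi|<1$,

$$
L^d\,\mathcal K^{(c)}_L\ \ge\ c\,\mathcal M^{q}-C,\qquad \mathcal M=\frac{|\varphi|}{\sqrt{g(L)}},\qquad q=\begin{cases}8,&d=2,\\ 8/3,&d=3.\end{cases}\tag{1}
$$

Here $g$ is the critical bulk two-point function, $c$ and $C$ are positive constants, and a positive force is repulsive. If $g$ decays as a pure power, $\mathcal M$ is proportional to the scaled mass of Ref. [5]. Equation (1) therefore establishes the repulsion within the finite-size scaling regime, without assuming that critical exponents exist.

The proof compares two effects. Free walls deplete the OP, so the film needs a stronger field than the bulk to reach a given density, and this raises its pressure. The competing attraction is bounded, for all fields at once, by a zero-field quantity. To estimate that quantity at criticality, we adapt a method of Li, Mei, and Xia [9], whose bulk results we also use.

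Section II introduces the model and the known results on which we rely. Section III bounds the field required by the constraint. Section IV treats the CCF at arbitrary temperature, and Sec. V treats the critical region.

## II. PRELIMINARIES

### A. Model and boundary conditions

We consider spins $\sigma_x=\pm1$ on $L$ layers of $\mathbb Z^d$, $d\ge2$, stacked along $x_d$, with weight

$$\exp\Big(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x\Big),\qquad\beta>0 .$$

The lateral directions are periodic, with area $A$. No bonds leave the film, which realizes Dirichlet boundary conditions. Free energies are given per area and per $k_BT$, and the limit $A\to\infty$ is taken first. By symmetry we assume $h\ge0$ and $\varphi\ge0$.

Let $P_L(h)=\lim A^{-1}\ln Z_L$ and $p(h)=\lim P_L(h)/L$. The superscripts $+0$ and $++$ indicate that one or both surfaces are coupled to a layer of frozen plus spins. This amounts to an additional surface field $\beta$.

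For $h>0$ the film and the bulk each have a unique Gibbs state [10]. We write $m_L(z;h)$ for the magnetization of layer $z$ and $\bar m_L=P_L'/L$ for its average. In the bulk,

$$m=p',\qquad G_h(x)=\langle\sigma_0;\sigma_x\rangle,\qquad \chi=m'=\sum_xG_h(x),$$

where the semicolon denotes a covariance.

The canonical free energies of the film and the bulk are the Legendre transforms [10]

$$
F_L(\Phi)=\sup_h\,[h\Phi-P_L(h)],\qquad f(\varphi)=\sup_h\,[h\varphi-p(h)].\tag{2}
$$

The maximizing fields are $\tilde h_L(\varphi)=F_L'(L\varphi)$ and $h_b(\varphi)=f'(\varphi)$. They solve $\bar m_L(\tilde h_L)=\varphi$ and $m(h_b)=\varphi$, except that each vanishes if $\varphi$ does not exceed the respective spontaneous magnetization. We define the field shift

$$
\delta_L(\varphi)=\tilde h_L(\varphi)-h_b(\varphi).\tag{3}
$$

### B. Definition of the forces

The grand canonical CCF is

$$
\mathcal K^{(gc)}_L(h)=P_{L+1}(h)-P_L(h)-p(h).\tag{4}
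$$

With the excess free energy $E_L(\Phi)=F_L(\Phi)-Lf(\Phi/L)$, the canonical CCF is

$$
\mathcal K^{(c)}_L(\varphi)=E_L(L\varphi)-E_{L+1}(L\varphi).\tag{5}
$$

This is the lattice form of the pressure difference in Ref. [5]. Indeed, $F_L(\Phi)-F_{L+1}(\Phi)$ is the film pressure at fixed mass, and the subtracted term is the bulk pressure $\int_L^{L+1}p(h_b(\Phi/s))\,ds$.

The simulations in Ref. [5], as well as Ref. [7], instead vary $L$ at fixed density. The corresponding force is

$$
\widehat{\mathcal K}^{(c)}_L(\varphi)=E_L(L\varphi)-E_{L+1}\big((L+1)\varphi\big).\tag{6}
$$

### C. Correlation inequalities

We use four known facts about finite Ising ferromagnets.

*Griffiths–Kelly–Sherman (GKS)* [11]. For nonnegative fields, products of spins have nonnegative means and covariances. Their means therefore increase with every coupling and every field.

*Griffiths–Hurst–Sherman (GHS)* [12]. For nonnegative fields, $\langle\sigma_x;\sigma_y\rangle$ is nonincreasing in every field. In particular, $m$ and $\bar m_L$ are concave for $h>0$.

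*Lee–Yang* [13]. The zeros of $Z$ in the variable $e^{-2h}$ lie on the unit circle. Hence $m(h)$ is an average of $\sinh2h/(\cosh2h-\cos\vartheta)$ over angles $\vartheta$. It follows that $m/\tanh h$ is nonincreasing, so that

$$
\chi(h)\le \frac{m(h)}{\sinh h\cosh h}.\tag{7}
$$

*Ding–Song–Sun* [14]. For arbitrary real fields $\mathbf u$ and nonnegative fields $\mathbf k$,

$$
\langle\sigma_x\rangle_{\mathbf u+\mathbf k}-\langle\sigma_x\rangle_{\mathbf u-\mathbf k}\le2\langle\sigma_x\rangle_{\mathbf k},\tag{8a}
$$

$$
\langle\sigma_x;\sigma_y\rangle_{\mathbf u}\le\langle\sigma_x\sigma_y\rangle_{\mathbf 0}.\tag{8b}
$$

### D. Scaling behavior

This subsection concerns $d=2,3$ and is needed only in Sec. V. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if this holds in both directions.

Let $g(R)$ be the zero-field two-point function at $\beta_c$ and at distance $R$ along an axis. It is nonincreasing [15]. The magnetization and the field associated with the length $R$ are

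$$
v(R)=\sqrt{g(R)},\qquad H_R=\frac1{R^d\,v(R)}.\tag{9}
$$

Let $\theta(R)$ be the zero-field magnetization at the center of the box $\Lambda_R=[-R,R]^d$, with all spins outside the box frozen to plus.

At $\beta_c$ one has $\theta(R)\asymp m(H_R)\asymp v(R)$, and

$$
(R/r)^{a}\lesssim\frac{v(r)}{v(R)}\lesssim(R/r)^{b},\qquad1\le r\le R.\tag{10}
$$

In $d=2$ these statements hold with $a=b=1/8$. They follow from $g(R)\asymp R^{-1/4}$ [16], $\theta(R)\asymp R^{-1/8}$ [17], and $m(h)\asymp h^{1/15}$ [18].

In $d=3$ the first statement is Proposition 1.3 of Ref. [9]. Its hypothesis is the bubble bound

$$\sum_{x\in\Lambda_R}\langle\sigma_0\sigma_x\rangle^2\lesssim R^3g(R)^2,$$

proved by Huang [19]. Appendix B deduces Eq. (10) from this bound, with $a=1/2$ and $b=3/4$. References [9,19] are recent, and we take their results as stated.

For $\kappa\ge1$, we say that $\beta\in[\beta_c/2,2\beta_c]$ lies in the *critical window* of thickness $L$ if, at this $\beta$,

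$$
\theta(R)\le\kappa v(R),\qquad \kappa^{-1}v(R)\le m(H_R)\le\kappa v(R)\qquad\text{for }1\le R\le L.\tag{11}
$$

This is a condition on the bulk alone. By the results just quoted, $\beta_c$ satisfies it for all $L$ with a fixed $\kappa$. Scaling theory predicts that it corresponds to bounded values of $|\beta-\beta_c|L^{1/\nu}$, but we do not use this prediction.

## III. EQUATION OF STATE OF THE FILM

Consider a film of $n$ layers. By GKS, $m_n(z;h)\le m(h)$, and therefore $\delta_n\ge0$. We now make this quantitative. In this section $h=h_b(\varphi)>0$, $h'=\tilde h_n(\varphi)$, and $\delta=h'-h$.

### A. Bound in terms of a bulk correlation length

Define the bulk length

$$
\ell_n(h)=\frac1{\chi(h)}\sum_x\min(|x_d|,n)\,G_{2h}(x).\tag{12}
$$

This is a first-moment correlation length, cut off at $n$. By GHS, $\chi(h)\ell_n\le n\chi(2h)$, and hence $\ell_n\le n$.

Suppose first that $\delta<h$. Embed the film in $\mathbb Z^d$ by restoring the missing bonds, with zero field outside the film. By GKS this does not lower the magnetization of any film spin $\sigma_x$.

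Now raise the outside field from $0$ to $h'$, which produces the homogeneous bulk. During this process $\langle\sigma_x\rangle$ grows at the rate $\sum_{y\ \rm outside}\langle\sigma_x;\sigma_y\rangle$. All fields stay below $2h$, so by GHS each covariance is at least its value in the uniform field $2h$. Performing these steps in finite boxes and using Fatou's lemma gives, for $x$ in layer $z$,

$$m(h')-m_n(z;h')\ge h'\sum_{y\ \rm outside}G_{2h}(y-x).$$

A displacement with normal component $j$ leads out of the film from exactly $\min(|j|,n)$ layers. Averaging over $z$ thus yields

$$
m(h')-\varphi\ge h\,\chi(h)\,\ell_n(h)/n.\tag{13}
$$

By concavity, the left side is at most $\chi(h)\delta$. Therefore

$$
\delta_n(\varphi)\ge h\,\ell_n(h)/n.\tag{14}
$$

For $\delta\ge h$, Eq. (14) holds because $\ell_n\le n$.

We shall also need the quantity

$$D_n(\varphi)=p(h')-h'\varphi+f(\varphi),$$

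which is nonnegative for every $\varphi$ by Eq. (2). For $h>0$ it equals $\int_h^{h'}[m(s)-\varphi]\,ds$.

If $\delta<h$, concavity gives $D_n\ge\delta\,[m(h')-\varphi]/2$, and Eqs. (13) and (14) apply. If $\delta\ge h$, then $D_n\ge h^2\chi(2h)/2$. In both cases

$$
D_n(\varphi)\ge\frac{h^2\chi(h)\,\ell_n(h)^2}{2n^2}.\tag{15}
$$

### B. Bound for strong fields

Far from criticality it is better to consider a single missing bond. Attach to one surface spin its missing neighbor, in the field $h'$. Summing over this neighbor adds a field

$$u=\operatorname{artanh}(\tanh\beta\tanh h')\ge\tanh\beta\tanh h$$

to the surface spin. This increases $\operatorname{artanh}\langle\sigma_x\rangle$ by exactly $u$. By GKS,

$$\operatorname{artanh}m_n(1;h')+u\le\operatorname{artanh}m(h')\le h'+2d\beta .$$

Hence $m(h')-m_n(1;h')\ge u/\cosh^2(h'+2d\beta)$. The other layers have nonnegative deficits, so that

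$$\chi(h)\,\delta\ge m(h')-\varphi\ge \frac{u}{n\cosh^2(h'+2d\beta)}.$$

Using Eq. (7) and $\cosh(h+s)\le e^s\cosh h$, we find $\varphi\,\delta\,e^{2\delta}\ge e^{-4d\beta}\tanh\beta\,\tanh^2h/n$. For $\delta\le1/2$ this gives

$$
\varphi\,\delta_n(\varphi)\ge c_\beta\,\frac{\tanh^2h}{n},\qquad c_\beta=e^{-4d\beta-1}\tanh\beta.\tag{16}
$$

For $\delta>1/2$, Eq. (16) follows from $\varphi\ge\tanh h$ and $c_\beta<1/2$.

## IV. CRITICAL CASIMIR FORCE

Throughout this section, $d\ge2$ and $\beta>0$ are arbitrary.

### A. Grand canonical CCF

Place a block of $n$ layers on each side of a film of $k$ layers, all in the field $h$. Connect the lower block along a path, parametrized by $s$, with two stages. First, its coupling to the film rises from $0$ to $\beta$. Second, an additional field on the block rises from $0$ to $\infty$. Treat the upper block in the same way, with parameter $s'$.

By GKS, $\partial_s\partial_{s'}\ln Z\ge0$ everywhere. The integral of this derivative over the first stage of both paths is therefore at most its integral over the complete paths. The free energies of detached or frozen blocks cancel in these integrals, and we obtain

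$$
0\le P_{k+2n}-2P_{k+n}+P_k\le W_k(h),\tag{17}
$$

where

$$
W_k(h)=P_k^{++}(h)-2P_k^{+0}(h)+P_k(h).\tag{18}
$$

A similar combination has been used for the random-field Ising model [20].

For $n=1$, Eq. (17) states that $P_L$ is convex in $L$. Appendix A shows that the convexity is strict. Since $P_L/L\to p$, the force $\mathcal K_L^{(gc)}$ increases strictly to zero as $L\to\infty$.

The middle expression in Eq. (17) equals $\sum_{j=k}^{k+n-1}\big(\mathcal K^{(gc)}_{j+n}-\mathcal K^{(gc)}_j\big)$, a sum of positive terms. Keeping only $j\le L$ and letting $n\to\infty$ gives

$$(L-k+1)\,|\mathcal K^{(gc)}_L(h)|\le W_k(h).$$

Moreover, $W_k$ is the integral, over two surface fields in $[0,\beta]$, of the covariances between the bottom and top layers. By GHS it is nonincreasing in $h$. Thus, for all $h\ge0$ and $1\le k\le L$,

$$
-\frac{W_k(0)}{L-k+1}\le\mathcal K^{(gc)}_L(h)<0.\tag{19}
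$$

A second bound follows from the method of Lebowitz and Penrose [21]. With $w=e^{-2h}$, write

$$P_L=L(h+d\beta)-\beta+\sum_{j\ge1}b_j(L)\,w^j .$$

The Lee–Yang theorem gives $|b_j(L)|\le L/j$, and $|b_j|\le1/j$ for the bulk coefficients.

The coefficient $b_j(L)$ is a sum over connected Mayer clusters of $j$ overturned spins. For $j<L$ no such cluster touches both surfaces. Adding a layer then adds one interior position for each cluster, so that $b_j(L+1)-b_j(L)=b_j$. Only the terms $j\ge L$ survive in Eq. (4), and hence

$$
|\mathcal K^{(gc)}_L(h)|\le\frac{4e^{-2Lh}}{1-e^{-2h}}.\tag{20}
$$

### B. Canonical CCF

#### 1. Lower bounds

The field $h'=\tilde h_{L+1}(\varphi)$ attains the supremum in Eq. (2) for $F_{L+1}((L+1)\varphi)$. Using it also as a trial field for $F_L(L\varphi)$ gives

$$
\widehat{\mathcal K}^{(c)}_L(\varphi)\ge\mathcal K^{(gc)}_L(h')+D_{L+1}(\varphi).\tag{21}
$$

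Since $E_{L+1}'(\Phi)=\delta_{L+1}(\Phi/(L+1))$, the two canonical forces are related by

$$
\mathcal K^{(c)}_L(\varphi)=\widehat{\mathcal K}^{(c)}_L(\varphi)+(L+1)\int_I\delta_{L+1}(\varphi')\,d\varphi',\qquad I=\Big[\frac{L\varphi}{L+1},\,\varphi\Big].\tag{22}
$$

In particular, $\mathcal K^{(c)}_L\ge\widehat{\mathcal K}^{(c)}_L\ge\mathcal K_L^{(gc)}(h')$.

Inserting Eqs. (14) and (19) yields our central inequality. For all $0\le\varphi<1$ and $1\le k\le L$,

$$
\mathcal K^{(c)}_L(\varphi)\ \ge\ \frac{\varphi}{L+1}\,\inf_{h\in h_b(I)}h\,\ell_{L+1}(h)\ -\ \frac{W_k(0)}{L-k+1},\tag{23}
$$

where $h\ell_{L+1}(h)$ is read as zero at $h=0$. The first term involves only the bulk. The second does not depend on $\varphi$.

If we use Eq. (16) instead, with $h_-=h_b(L\varphi/(L+1))\le h'$, we obtain

$$
\mathcal K^{(c)}_L(\varphi)\ \ge\ c_\beta\frac{\tanh^2h_-}{L+1}-|\mathcal K^{(gc)}_L(h')|.\tag{24}
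$$

By Eq. (20), the last term is at most $4e^{-2Lh_-}/(1-e^{-2h_-})$. At $h_-=2\ln L/L$, the first term in Eq. (24) is of order $L^{-3}\ln^2L$ and this bound on the second is of order $L^{-3}/\ln L$. The first increases with $h_-$ and the bound decreases. Hence there is an $L_0(\beta,d)$ such that the canonical CCF is repulsive whenever $L\ge L_0$ and $h_-\ge2\ln L/L$.

#### 2. Upper bounds

Now take $h'=\tilde h_L(\varphi)$ as a trial field for $F_{L+1}(L\varphi)$. Together with the convexity of $P_L$ in $L$, this gives

$$F_L(L\varphi)-F_{L+1}(L\varphi)\le P_{L+1}(h')-P_L(h')\le\frac{P_{2L}(h')-P_L(h')}{L}.$$

We have $P_L(h')\ge P_L(0)$ and $P_{2L}(h')\le P_{2L}(0)+2Lh'm(h')$. Also, $[P_{2L}(0)-P_L(0)]/L\le p(0)+\mathcal K_{2L}^{(gc)}(0)$, and the bulk pressure is at least $p(0)$. Therefore

$$
\mathcal K^{(c)}_L(\varphi)\le\mathcal K^{(gc)}_{2L}(0)+2h'm(h').\tag{25}
$$

Since $h'\to0$ as $\varphi\to0$, the canonical CCF is strictly attractive at small mass.

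If $\varphi\le\bar m_L(0^+)$, all maximizing fields entering Eq. (5) vanish, and

$$
\mathcal K^{(c)}_L(\varphi)=\mathcal K^{(gc)}_L(0)<0.\tag{26}
$$

### C. Discussion and comparison with MFT

In linearized MFT with reduced temperature $\tau>0$, one has $h=\tau\varphi$ and $\ell_\infty=\tau^{-1/2}$. The first term in Eq. (23) then equals $\sqrt\tau\varphi^2/L$. This is one half of the thick-film result of Ref. [5], so the bound has the correct dependence on all three variables.

Equation (26) shows that the force is attractive and independent of the mass inside the coexistence region of the film. There the film separates laterally into two phases, a state that is absent from the laterally homogeneous MFT of Ref. [5].

## V. CCF IN THE CRITICAL REGION

In this section $d=2$ or $3$, and $\beta$ satisfies Eq. (11). Constants depend only on $d$ and $\kappa$, and $L$ exceeds such a constant. We set $\mathcal M=\varphi/v(L)$.

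### A. Magnetization of the film

In the box $\Lambda_R$, replacing free by plus boundary conditions raises the central magnetization by an integral of covariances. By GHS this increase is largest at $h=0$, where it equals $\theta(R)$.

At least half of the layers of an $n$-layer film contain the center of a box of radius $\lfloor n/4\rfloor$ lying inside the film. By GKS,

$$
\bar m_n(h)\ge\tfrac12\big[m(h)-\theta(\lfloor n/4\rfloor)\big].\tag{27}
$$

Let $L/4\le n\le L$ and $h=H_r$ with $r=\lfloor\varepsilon L\rfloor$. Equations (10) and (11) give $m(h)\gtrsim\varepsilon^{-a}v(L)$ and $\theta(\lfloor n/4\rfloor)\lesssim v(L)$, while $h\le(2/\varepsilon)^dH_L$. Choosing $\varepsilon$ small, we find for each fixed $\lambda$ a constant $C_\lambda\ge1$ such that, for large $L$,

$$
\bar m_n(C_\lambda H_L)\ge\lambda\,v(L).\tag{28}
$$

### B. Grand canonical CCF

We next bound $W_{2n}(0)$. The idea of cancelling the mean spin on a separating layer, and of keeping it fixed while couplings are varied, is taken from Ref. [9]. That work attributes a related construction to Chang, Liu, Ma, and Xu. We give the full argument for the film, at large finite $A$.

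Consider the $++$ film of $2n$ layers at $h=0$. Give the bonds between its two middle layers the strength $J$, and apply a real field $u$ to these two layers. Let $P(J,u)=A^{-1}\ln Z$ and $Q(J)=\min_uP(J,u)$. The minimizer is unique and smooth in $J$, because $P$ is strictly convex in $u$ and diverges for $|u|\to\infty$.

At the minimum, by symmetry, every spin in the two middle layers has zero mean. Thus $Q'(J)=\langle\sigma_x;\sigma_y\rangle$ for a middle bond $\langle xy\rangle$. By Eq. (8b), this is at most the correlation of the same bond with all fields removed, including those at the walls. Integrating over $J$ gives

$$Q(\beta)-Q(0)\le P_{2n}-2P_n.$$

Furthermore $Q(0)\le2P_n^{+0}$, and GKS gives $P_n^{+0}-P_n\le P_{2n}^{+0}-P_{2n}$. Hence $Q(\beta)\le2P_{2n}^{+0}-P_{2n}$, that is,

$$
W_{2n}(0)\le P(\beta,0)-\min_uP(\beta,u).\tag{29}
$$

Let $y(u)=\tfrac12\partial_uP(\beta,u)$ be the mean spin in the middle layers. It increases with $u$, and $0\le y(0)\le\theta(n-1)$ by GKS. Applying Eq. (8a), with $\mathbf k$ the wall fields, and reversing all spins in its second term gives

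$$y(u)+y(-u)\le2y(0).$$

Suppose that $y(u_0)\ge2\theta(n-1)$ for some $u_0>0$. Then $y(-u_0)\le0$, so the minimum in Eq. (29) lies in $[-u_0,0]$. Consequently

$$W_{2n}(0)\le2u_0\,\theta(n-1).$$

To find such a $u_0$, consider a periodic stack of $N=2n+1$ layers. Let $\Psi$ be its value of $A^{-1}\ln Z$, regarded as a function of the layer fields. Apply a field $u>0$ to a single layer, and call the magnetization of that layer $y_1(u)$. By GKS, $y(u)\ge y_1(u)$, because the $++$ film results from freezing one layer and adding a field on another.

The function $\Psi$ is convex and invariant under cyclic shifts. Spreading the field evenly over all layers therefore does not increase it, and

$$u\,y_1(u)\ge\Psi(u\text{ on one layer})-\Psi(0)\ge\Psi(u/N\text{ on all layers})-\Psi(0).$$

By GHS and GKS, the right side is at least $\tfrac12u\,\bar m_N(u/N)$. Hence

$$
y(u)\ge\tfrac12\,\bar m_N(u/N).\tag{30}
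$$

Choose $n=\lfloor L/4\rfloor$, so that $\theta(n-1)\lesssim v(L)$. By Eqs. (28) and (30), we may take $u_0=NC_\lambda H_L$ with a sufficiently large constant $\lambda$. This gives

$$W_{2n}(0)\lesssim LH_Lv(L)=L^{1-d}.$$

Equation (19) with $k=2n$ now yields

$$
-C\le L^d\,\mathcal K^{(gc)}_L(h)<0\qquad\text{for all }h.\tag{31}
$$

### C. Canonical CCF at large mass

#### 1. Bulk correlation length

Let $H_L\le h\le H_1$, and let $R\le L$ be the smallest integer with $H_R\le h$. Then $h\le2^dH_R$. By Eq. (11) and concavity,

$$m(h)\asymp m(2h)\asymp v(R).$$

We assume that $R$ exceeds a constant $R_0$, large enough for the following two steps.

First, by Eqs. (10) and (11), there is a small constant $\varepsilon$ such that $r=\lfloor\varepsilon R\rfloor$ satisfies $m(H_r)\ge2m(2h)$. Since $H_r\lesssim H_R$, concavity gives

$$\frac{v(R)}{H_R}\lesssim\frac{m(H_r)-m(2h)}{H_r}\le\chi(2h)\le\chi(h)\le\frac{m(h)}{h}\lesssim\frac{v(R)}{H_R}.$$

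Therefore

$$
\chi(h)\asymp\chi(2h)\asymp R^dv(R)^2.\tag{32}
$$

Second, we show that short distances cannot account for this susceptibility. Let $|x|$ denote the maximum norm. By GHS, $G_{2h}(x)$ is at most the zero-field correlation. Freezing the boundaries of two separate boxes around $0$ and $x$ bounds the latter by

$$\theta(\lfloor|x|/2\rfloor-1)^2\lesssim v(|x|)^2,\qquad4\le|x|\le L.$$

Using $G_{2h}\le1$ for $|x|<4$, Eq. (10), and $d>2b$, we obtain for $1\le\rho\le R$

$$\sum_{|x|\le\rho}G_{2h}(x)\lesssim R^dv(R)^2\,(\rho/R)^{d-2b}.$$

If $\rho$ is a small fixed fraction of $R$, this sum is at most $\chi(2h)/2$. By lattice symmetry, at least a fraction $1/d$ of the remainder comes from sites with $|x_d|>\rho$. Equation (12) then gives

$$
\ell_{L+1}(h)\ge\frac{\rho\,\chi(2h)}{2d\,\chi(h)}\gtrsim R.\tag{33}
$$

#### 2. Repulsion

Fix a constant $0<\varphi_0<v(R_0)/\kappa$. We distinguish three ranges of $\varphi$.

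(i) Let $2\kappa v(L)\le\varphi\le\varphi_0$. Every $\varphi'\in I$ lies between $\varphi/2$ and $\varphi$. By Eq. (11), $h=h_b(\varphi')$ lies in $[H_L,H_1]$, and its associated length satisfies $R>R_0$ and $v(R)\asymp\varphi$. Equation (33) gives

$$\varphi\,h\,\ell_{L+1}(h)\gtrsim v(R)H_RR=R^{1-d}.$$

By Eq. (10), $L/R\gtrsim\mathcal M^{1/b}$. The first term in Eq. (23) is therefore at least a constant times $L^{-d}\mathcal M^{(d-1)/b}$. The second term is $O(L^{-d})$ by Sec. V B.

(ii) Let $\varphi>\varphi_0$. Choose a fixed $R_1$ with $\kappa v(R_1)\le\varphi_0/2$, so that $h_-\ge H_{R_1}$. The first term in Eq. (24) is then at least a constant times $1/L$, and the second is bounded by Eq. (31). Since $\mathcal M^{1/b}\le v(L)^{-1/b}\lesssim L$, the same estimate results as in (i).

(iii) Let $\varphi<2\kappa v(L)$. Then $\mathcal M$ is bounded, and $\mathcal K_L^{(c)}\ge-CL^{-d}$ by Eqs. (21), (22), and (31).

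Altogether, for all $0\le\varphi<1$,

$$
L^d\,\mathcal K^{(c)}_L(\varphi)\ge c\,\mathcal M^{(d-1)/b}-C.\tag{34}
$$

At $\beta=\beta_c$ this is Eq. (1).

For the force at fixed density, Eqs. (15), (32), and (33) give $D_{L+1}\gtrsim R^{2-d}/L^2$ in range (i). In $d=3$, Eqs. (21) and (31) thus imply

$$
L^3\,\widehat{\mathcal K}^{(c)}_L(\varphi)\ge c\,\mathcal M^{4/3}-C,\qquad0\le\varphi\le\varphi_0.\tag{35}
$$

### D. Canonical CCF at small mass

Let $\mathcal M\le1$. Equation (28) with $\lambda=1$, together with concavity, gives $\bar m_L(\mathcal MC_1H_L)\ge\varphi$. Hence $\tilde h_L(\varphi)\lesssim\mathcal MH_L$ and $m(\tilde h_L)\lesssim v(L)$. Equation (25) becomes

$$
L^d\,\mathcal K^{(c)}_L(\varphi)\le L^d\,\mathcal K^{(gc)}_{2L}(0)+C\mathcal M.\tag{36}
$$

In $d=2$ at $\beta_c$, the exact solution gives $L^2\mathcal K_L^{(gc)}(0)\to-\pi/48$ [22]. The canonical CCF is then attractive for $\mathcal M$ below a positive constant.

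## VI. SUMMARY

We have analyzed the CCF in laterally infinite Ising films with free surfaces and obtained the following results.

1. For all $d\ge2$, all temperatures, and all masses, the canonical CCF obeys the lower bound in Eq. (23).

2. At the bulk critical point in $d=2$ and $d=3$, the canonical CCF is repulsive for $|\varphi|\ge C\sqrt{g(L)}$, with $C$ independent of $L$. Its scaled strength grows at least as $\mathcal M^8$ and $\mathcal M^{8/3}$, respectively [Eq. (34)]. The scaled grand canonical CCF remains negative and bounded for all fields [Eq. (31)]. The same holds throughout the window defined by Eq. (11).

3. In $d=3$, repulsion at large $\mathcal M$ also holds for the force at fixed density, which is the one simulated in Ref. [5] [Eq. (35)].

4. In $d=2$ at criticality, the threshold is sharp up to constants. For large $L$, the canonical CCF is attractive for $|\varphi|\le cL^{-1/8}$ and repulsive for $|\varphi|\ge CL^{-1/8}$.

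5. In every $d\ge2$ and at every temperature, the canonical CCF of a sufficiently thick film changes sign as a function of the mass [Eqs. (24) and (25)]. At any fixed density outside the bulk coexistence region, it is repulsive for large $L$ and at least of order $1/L$. Inside the coexistence region of the film, it equals the attractive zero-field force [Eq. (26)].

Items 1, 4, and 5 use only established results. In $d=3$, items 2 and 3 also use the bulk estimates of Refs. [9,19].

We have not shown that the sign changes only once, nor determined the width of the window in Eq. (11). In $d=3$, Eq. (36) makes the threshold sharp provided $L^3\mathcal K_L^{(gc)}(0)$ stays away from zero. Simulations [5] support this, but it is not proved here.

## APPENDIX A: STRICT CONVEXITY OF $P_L$

Take $n=1$ in Eq. (17), and let the couplings of the two outer layers lie in $[\beta/2,\beta]$. Number the spins of one column by $0,\dots,k+1$. All covariances in $\partial_s\partial_{s'}\ln Z$ are nonnegative. It therefore suffices to bound $\langle\sigma_0\sigma_1;\sigma_k\sigma_{k+1}\rangle$ from below, uniformly in $A$.

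Following Ginibre [11], introduce an independent copy $\sigma'$ and set $t_x=\sigma_x\sigma_x'$. Then

$$\langle\sigma_0\sigma_1;\sigma_k\sigma_{k+1}\rangle=\tfrac12\,\mathbb E\big[(1-t_0t_1)(1-t_kt_{k+1})\,\langle\sigma_0\sigma_1\sigma_k\sigma_{k+1}\rangle_t\big].$$

The conditional measure $\langle\cdot\rangle_t$ has couplings $J_{xy}(1+t_xt_y)\ge0$ and fields $h(1+t_x)\ge0$. The integrand is thus nonnegative.

Consider the event that $t=-1$ on the sites $1,\dots,k$, while $t=+1$ on the sites $0$ and $k+1$ and on one entire neighboring column. It involves finitely many spins, so its probability is bounded below uniformly in $A$.

On this event, a path of positive couplings joins $1$ to $k$. Another one joins $0$ to $k+1$ through the neighboring column. By GKS, the conditional correlation is at least the product of the hyperbolic tangents of these couplings. This proves the claim.

## APPENDIX B: DERIVATION OF EQ. (10) IN $d=3$

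At $\beta_c$ and $h=0$, let

$$X(R)=\sum_{x\in\Lambda_R}\langle\sigma_0\sigma_x\rangle,\qquad\mathcal B(R)=\sum_{x\in\Lambda_R}\langle\sigma_0\sigma_x\rangle^2.$$

The inequality $\langle\sigma_0\sigma_x\rangle\ge g(\|x\|_1)$ [15] gives $X(R)\gtrsim R^3g(R)$ and $\mathcal B(R)\gtrsim R^3g(R)^2$.

For $r\le R$, the bubble bound implies

$$r^3g(r)^2\lesssim\mathcal B(r)\le\mathcal B(R)\lesssim R^3g(R)^2.$$

This is the upper bound in Eq. (10) with $b=3/4$.

The bubble bound and the Cauchy–Schwarz inequality also give $X(r)\lesssim r^3g(r)$. The sliding-scale infrared bound (Theorem 5.6 of Ref. [23]) states that $X(R)/R^2\lesssim X(r)/r^2$. Hence $Rg(R)\lesssim rg(r)$, which is the lower bound in Eq. (10) with $a=1/2$.
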